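\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large Gains over Threshold Rounding at Bounded Degree:\\
A Short Proof by Tilting the Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh~\cite{Gho26} proved that weighted Max 2-SAT with at most $d$
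occurrences per variable can be approximated within
$\alpha_{\rm LLZ}+\Omega(1/d)$, as a case of a theorem on Boolean 2-CSPs
with aligned thresholds. We give a simpler proof of both statements, with no
local search and no anti-concentration estimate. We draw the rounding
Gaussian in two halves and tilt each SDP direction by a linear function of
the first half. Every label keeps its distribution exactly. One Taylor
expansion of the bivariate normal distribution in its correlation then shows
that each aligned constraint gains $\Omega(1/d)$. With a different tilt, the
same expansion also gives the inverse-square theorems of~\cite{Gho26}.
\end{abstract}

\section{Introduction}

An instance of a weighted Boolean 2-CSP is a list of constraints with
positive weights, each on at most two $\pm1$ variables. The value
$\val(\vect x)$ of an assignment is the weight it satisfies, and $\opt$ is
the largest value. The instance has \emph{degree} at most $d$ if no variable
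occurs in more than $d$ constraints, whatever their weights.

Threshold rounding turns a solution of the semidefinite relaxation (SDP)
into an assignment by comparing correlated Gaussian scores with fixed
thresholds. For Max 2-SAT it achieves the ratio
$\alpha_{\rm LLZ}\simeq0.94016567$~\cite{LLZ02,BHZ23}, which cannot be
improved on general instances under the Unique Games
Conjecture~\cite{Aus07,BHZ23}. Our purpose is to give a short proof of the
main theorem of~\cite{Gho26}, which beats this ratio at bounded degree.

\begin{theorem}[Weighted Max 2-SAT~\cite{Gho26}]\label{thm:main}
There are an absolute constant $c>0$ and a randomized polynomial-time
algorithm whose output has expected value at least
$(\alpha_{\rm LLZ}+c/d)\opt$ for all $d\ge1$ and all weighted Max 2-SAT
instances of degree at most $d$.
\end{theorem}

We also prove the general statement behind it. The terms are defined in
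Section~\ref{sec:prelim}. A constraint $C$ has weight $w_C$, SDP payoff
$s_C$, and probability $\bar a_C$ of being satisfied by the baseline
rounding. The binary constraints have total weight $w_{\rm bin}$ and total
weighted SDP payoff $s_{\rm bin}$.

\begin{theorem}[Aligned thresholds~\cite{Gho26}]\label{thm:aligned}
Consider an instance of degree at most $d$, a feasible SDP solution, and a
baseline whose designated Gaussian rules have total probability at least
$\theta>0$. Let $\G$ be a set of binary constraints with aligned thresholds
on every designated rule, with common parameters. Fix targets
$0\le b_C\le\bar a_C$ for all constraints, and fix $\tau>0$.
\begin{enumerate}
\item[(a)] If $b_C\le s_C$ and $\bar a_C\ge b_C+\tau s_C$ for all binary
$C\notin\G$, a randomized modification of the baseline achieves
$\E[\val(\vect x)]\ge\sum_Cw_Cb_C+c\,s_{\rm bin}/d$.
\item[(b)] If instead $\bar a_C\ge b_C+\tau$ for all binary $C\notin\G$, it
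achieves $\E[\val(\vect x)]\ge\sum_Cw_Cb_C+c\,w_{\rm bin}/d$.
\end{enumerate}
Here $c>0$ is determined by $\theta$, $\tau$ and the alignment parameters.
Given $\G$, the modification takes polynomial time whenever running the
baseline and recognizing its designated rules do.
\end{theorem}

The remaining theorems in the introduction of~\cite{Gho26} come at little
extra cost, so we include them.

\begin{theorem}[Restricted disjunctions~\cite{Gho26}]\label{thm:restricted}
Theorem~\ref{thm:main} holds for the language
$\mathcal L_{\rm H}=\{x\lor y,\neg x\lor y,x,\neg x\}$ with
$\alpha_{\rm H}\simeq0.94615981$ in place of $\alpha_{\rm LLZ}$, and for
$\mathcal L_+=\{x\lor y,x,\neg x\}$ with $\alpha_+\simeq0.95397990$. These
are the worst-case ratios determined in~\cite{BHZ23}.
\end{theorem}

\begin{theorem}[Regular boundary geometry~\cite{Gho26}]\label{thm:regular}
On instances of degree at most $d$, randomized polynomial-time algorithms
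achieve the following.
\begin{enumerate}
\item[(a)] Expected value $a+\Omega(w_{\rm bin}/d^2)$, given a feasible SDP
solution and a Gaussian rule of expected value $a$ for which the binary
constraints have regular boundary geometry.
\item[(b)] Expected ratio $\alpha+\Omega(1/d^2)$, for a language that is
regular near equality at $0<\alpha<1$ for an efficient baseline.
\end{enumerate}
The constant in (a) depends only on the geometry parameters, and the one in
(b) only on $\alpha$ and the regularity parameters.
\end{theorem}

\subsection{Prior Work and Comparison of Guarantees}

Feige, Karpinski and Langberg~\cite{FKL02} improved the Goemans--Williamson
ratio for Max-Cut by $\Omega(1/d^4)$. The gain was raised to
$\Omega(1/(d^2\log d))$ by Hsieh and Kothari~\cite{HK23} and to
$\Omega(1/(d\log d))$ by Buhai et al.~\cite{BGH26}. Ghoshal et
al.~\cite{GHLM26} extended the method of~\cite{HK23} to other Boolean
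2-CSPs and gained $\Omega(1/(d^2\log d))$ for Max 2-SAT. The only earlier
proofs of the four theorems above that we know are those of~\cite{Gho26}.

We obtain the same rates, through a slightly stronger intermediate
statement. Our rounding step does not read the weights, preserves the
distribution of every label, and improves every constraint of $\G$
individually (Lemmas~\ref{lem:linear} and~\ref{lem:square}).

\subsection{Proof Overview}

The score of variable $i$ can be generated as
$(\ip{\vect u_i}{\vect g}+\ip{\vect u_i}{\vect g'})/\sqrt2$, where
$\vect u_i$ is its SDP direction and $\vect g,\vect g'$ are independent
Gaussians. After seeing $\vect g$, we may replace $\vect u_i$ in the second
term by any unit vector, and the score remains standard normal. Given
$\vect g$, the only effect on a constraint is a change in the correlation of
its two scores.

The derivative of a Gaussian quadrant probability in the correlation is the
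density at the corner of the quadrant. To first order, then, what matters is
the expected change in correlation \emph{conditioned on both scores landing
on their thresholds}. We tilt $\vect u_i$ by $\pm\varepsilon$ times the
projection of $\vect g$ onto the span of the neighbors' components
orthogonal to $\vect u_i$. This tilt is linear in $\vect g$, so its
first-order effect is a Gaussian conditional mean. Alignment says precisely
that this mean has the favorable sign and size $\Omega(\varepsilon)$. The
error is of the order of the expected squared length of the tilt, which is
at most $\varepsilon^2d$. We take $\varepsilon$ of order $1/d$.

\subsection{Comparison of Proof Techniques}

The algorithms of~\cite{FKL02,HK23,GHLM26,BGH26,Gho26} move a variable near
its threshold toward the label that its neighbors vote for. Their analyses
show that the vote is often far from a tie, and they control the
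interference between neighboring moves. For Theorem~\ref{thm:aligned},
\cite[Section~4]{Gho26} bounds the first absolute moment of the vote by a
radial stretch, a truncation and a comparison of densities. It then accounts
for the errors from freezing a score and from simultaneous flips.
Theorem~\ref{thm:regular} has a separate proof there, by a reverse sweep and
a bound on opposite crossings~\cite[Section~3]{Gho26}.

Here Lemma~\ref{lem:main}, a calculation about one constraint, takes the
place of these arguments. In the proof of Theorems~\ref{thm:main}
and~\ref{thm:aligned}, the degree enters only through the identity
$\E\norm{P\vect g}^2=\operatorname{rank}P$ for an orthogonal projection $P$.

Several ingredients are borrowed. The geometric definitions, the passage to
an approximation ratio in Lemma~\ref{lem:ratio}, and the check of alignment
for clauses in Section~\ref{sec:sat} follow~\cite{Gho26}. We prove again
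what we need from that paper. Perturbing all variables at once, using the
neighbors' orthogonal components and balancing a linear gain against a
quadratic loss, is the strategy of~\cite{BGH26}. Revealing the Gaussian in
stages is familiar from Brownian rounding~\cite{ABG18,EN19}, where a
variable adapts its speed but keeps its direction. The derivative formula is
Plackett's~\cite{Pla54}. Apart from standard facts, the only result we
assume is the analysis of the baseline roundings in~\cite{BHZ23}
(Fact~\ref{fact:bhz}). It does not involve the degree, and \cite{Gho26}
assumes it too.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:tilt}
analyzes a general tilt. Section~\ref{sec:linear} proves
Theorem~\ref{thm:aligned}, and Section~\ref{sec:sat} deduces
Theorems~\ref{thm:main} and~\ref{thm:restricted}. Section~\ref{sec:square},
which those proofs do not use, proves Theorem~\ref{thm:regular}.

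\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Instances and the Semidefinite Relaxation}

We discard constraints that are never satisfied and scale the total weight
to one. A uniformly random assignment shows that $\opt\ge1/4$. We may assume
that $d$ is at most the number of constraints. A constraint is
\emph{binary}, written $C=ij$, if its predicate $f_C$ depends on both $x_i$
and $x_j$. In that case
\begin{equation}\label{eq:mixed}
 f_C(\vect x)=m_C\,\mathbf 1[x_i=x_j=+1]
   +(\text{a function of }x_i)+(\text{a function of }x_j),
\end{equation}
where $m_C=f_C(+,+)-f_C(+,-)-f_C(-,+)+f_C(-,-)\in\{\pm1,\pm2\}$.

A feasible SDP solution consists of unit vectors
$\vect v_0,\dots,\vect v_n$ such that the vectors $\pm\vect v_k$ obey the
$\ell_2^2$-triangle inequalities. Put $\xi_i=\ip{\vect v_0}{\vect v_i}$ (the
\emph{bias}) and $\rho_{ij}=\ip{\vect v_i}{\vect v_j}$. Then
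$(1+\xi_ix_i+\xi_jx_j+\rho_{ij}x_ix_j)/4$ is a probability distribution on
the pairs $(x_i,x_j)$. The payoff $s_C$ is the probability that this local
distribution satisfies $C$. The SDP maximizes $s=\sum_Cw_Cs_C$, and its
maximum is at least $\opt$. A solution is \emph{interior} if $|\xi_i|<1$ for
every variable $i$.

As in~\cite{Gho26}, running times refer to real arithmetic in which square
roots, Gaussian samples, the normal distribution function $\Phi$ and its
inverse have unit cost.

\subsection{Gaussian Threshold Rounding}

Let $\vect u_i=(\vect v_i-\xi_i\vect v_0)/\sqrt{1-\xi_i^2}$, or a fresh
orthogonal unit vector if $|\xi_i|=1$, and let
$r_{ij}=\ip{\vect u_i}{\vect u_j}$. A \emph{Gaussian rule} is a list of
thresholds $t_i\in[-\infty,\infty]$. It draws a standard Gaussian
$\vect g^0$ and sets $x_i=+1$ exactly when $\ip{\vect u_i}{\vect g^0}>t_i$.
Infinite thresholds encode fixed labels. We write $a_C$ for the probability
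that the rule satisfies $C$. A \emph{baseline} picks a rounding rule at
random and runs it, and $\bar a_C$ is the overall probability that $C$ is
satisfied. Some of its Gaussian rules are marked as \emph{designated}.

For standard normals $Z_1,Z_2$ of correlation $v$, let
$\Gamma_v(\vect y)=\Prob[Z_1>y_1,\,Z_2>y_2]$. This function is continuous in
$(v,\vect y)\in[-1,1]\times\mathbb R^2$. For $|v|<1$ let $\phi_v$ be the
density of $(Z_1,Z_2)$. Integrating
$\partial_v\phi_v=\partial_1\partial_2\phi_v$ over the quadrant gives
Plackett's identity~\cite{Pla54},
\begin{equation}\label{eq:plackett}
 \partial_v\Gamma_v(\vect y)=\phi_v(\vect y).
\end{equation}

\subsection{Boundary Geometry and Aligned Thresholds}

Fix a Gaussian rule and parameters $t_*<\infty$ and $r_*<1$. Call $C=ij$
\emph{bounded} if $|t_i|,|t_j|\le t_*$ and $|r_{ij}|\le r_*$. Its
\emph{oriented normal} and \emph{oriented threshold} at $i$ are
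\[
 \vect e_{iC}=\sgn(m_C)\frac{\vect u_j-r_{ij}\vect u_i}{\sqrt{1-r_{ij}^2}},
 \qquad
 \tau_{iC}=\sgn(m_C)\frac{t_j-r_{ij}t_i}{\sqrt{1-r_{ij}^2}}.
\]
The vectors $\vect u_i,\vect e_{iC}$ form an orthonormal basis of the span
of $\vect u_i,\vect u_j$, which we call the \emph{plane of $C$}.

\begin{definition}[\cite{Gho26}]
Let $\G$ be a set of bounded binary constraints. It has \emph{aligned
thresholds}, with parameter $\tau_0>0$, if there are signs $\sigma_i$ such
that $\sigma_i\tau_{iC}\ge\tau_0$ for each $C\in\G$ and each endpoint $i$ of
$C$. It has \emph{regular boundary geometry}, with parameter
$0<\gamma\le1$, if $\ip{\vect e_{iC}}{\vect e_{iC'}}\ge-1+\gamma$ whenever
distinct $C,C'\in\G$ share the endpoint $i$.
\end{definition}

The definition of alignment in~\cite{Gho26} also names an upper bound on
$|\tau_{iC}|$, which boundedness already provides.

\begin{definition}[\cite{Gho26}]
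The \emph{slack} of $C$ at ratio $\alpha$ is $\ell_C=\bar a_C-\alpha s_C$. A
language is \emph{regular near equality} at $\alpha$ for a baseline if there
are constants $\tau,\theta>0$ and $t_*,r_*,\gamma$ for which the following
holds on all instances and all interior SDP solutions. Every slack is
nonnegative. The designated rules can be recognized by the algorithm and
have total probability at least $\theta$. On almost every designated rule,
the binary constraints with $\ell_C<\tau$ have regular boundary geometry.
\end{definition}

\section{Gain from Tilting for General CSPs}\label{sec:tilt}

\subsection{Rounding in Two Steps}

Fix a Gaussian rule and numbers $\lambda,\mu>0$ with $\lambda^2+\mu^2=1$.
For the main theorem, $\lambda=\mu=1/\sqrt2$. A \emph{tilt} at $i$ is a
vector $\vect h_i=\vect h_i(\vect g)$ orthogonal to $\vect u_i$, with
$\E\norm{\vect h_i}^2<\infty$ for a standard Gaussian $\vect g$.
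\emph{Tilted rounding} has two steps.
\begin{enumerate}
\item Draw a standard Gaussian $\vect g$, and let
$\tilde{\vect u}_i=(\vect u_i+\vect h_i)/\norm{\vect u_i+\vect h_i}$ for
every $i$.
\item Draw an independent standard Gaussian $\vect g'$, and set $x_i=+1$
exactly when
$\mu\ip{\vect u_i}{\vect g}+\lambda\ip{\tilde{\vect u}_i}{\vect g'}>t_i$.
\end{enumerate}
With zero tilts this is the original rule applied to
$\vect g^0=\mu\vect g+\lambda\vect g'$. With any tilts,
$\ip{\tilde{\vect u}_i}{\vect g'}$ is standard normal given $\vect g$, and
hence independent of $\vect g$. So the score in step~2 is standard normal,
and \emph{every label has the same distribution as under the original rule}.

\subsection{The Gain on One Constraint}

Fix a bounded constraint $C=ij$ and put $r=r_{ij}$. After step~1, the
thresholds left for $\ip{\tilde{\vect u}_i}{\vect g'}$ and
$\ip{\tilde{\vect u}_j}{\vect g'}$ to exceed are
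\[
 \vect y=\lambda^{-1}\bigl(t_i-\mu\ip{\vect u_i}{\vect g},\;
                           t_j-\mu\ip{\vect u_j}{\vect g}\bigr).
\]
Write $\Prob_C$ and $\E_C$ for probability and expectation conditioned on
the untilted scores $(\ip{\vect u_i}{\vect g^0},\ip{\vect u_j}{\vect g^0})$
being equal to $(t_i,t_j)$. Their density at this point is
$\phi_r(t_i,t_j)$, and given $\vect g$ it is $\lambda^{-2}\phi_r(\vect y)$.
By Bayes' rule, for integrable $F$,
\begin{equation}\label{eq:bayes}
 \E[\phi_r(\vect y)F(\vect g)]=\lambda^2\phi_r(t_i,t_j)\,\E_C[F(\vect g)].
\end{equation}
The conditioning fixes $\ip{\vect e_{iC}}{\vect g^0}=\tau_{iC}$. Also
$\vect g=\mu\vect g^0+\lambda(\lambda\vect g-\mu\vect g')$, and the vector
in parentheses is a standard Gaussian independent of $\vect g^0$. Therefore
\begin{equation}\label{eq:posterior}
 \ip{\vect e_{iC}}{\vect g}\sim N(\mu\tau_{iC},\lambda^2)
 \quad\text{under }\Prob_C,
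\end{equation}
and likewise at $j$.

\begin{lemma}[Main lemma]\label{lem:main}
There are $A,B>0$, depending only on $t_*$ and $r_*$, such that the
following holds. For every bounded $C=ij$ there is $A_C\ge A$ for which
tilted rounding satisfies
\[
 \E[f_C(\vect x)]-a_C\ \ge\
 \lambda^2A_C\,
 \E_C\bigl[\ip{\vect h_i}{\vect e_{iC}}+\ip{\vect h_j}{\vect e_{jC}}\bigr]
 -B\,\E\bigl[(\norm{\vect h_i}^2+\norm{\vect h_j}^2)\,
             e^{-\norm{\vect y}^2/8}\bigr].
\]
\end{lemma}

The exponential factor matters only in Section~\ref{sec:square}. For the
main theorem we bound it by one.

\begin{proof}
Implicit constants depend only on $r_*$. Let
$\tilde r=\ip{\tilde{\vect u}_i}{\tilde{\vect u}_j}$. Since the labels keep
their distributions, only the first term of \eqref{eq:mixed} changes in
expectation. Conditioning on $\vect g$ gives
\begin{equation}\label{eq:exact}
 \E[f_C(\vect x)]-a_C
 =m_C\,\E\bigl[\Gamma_{\tilde r}(\vect y)-\Gamma_r(\vect y)\bigr].
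\end{equation}

\emph{Expand the correlation.}
Put $L=\ip{\vect h_i}{\vect u_j}+\ip{\vect h_j}{\vect u_i}$ and
$Q=\norm{\vect h_i}^2+\norm{\vect h_j}^2$. By orthogonality and the AM--GM
inequality, $M=\norm{\vect u_i+\vect h_i}\norm{\vect u_j+\vect h_j}$ lies in
$[1,1+Q/2]$. We have $M\tilde r=r+L+\ip{\vect h_i}{\vect h_j}$, where
$|\ip{\vect h_i}{\vect h_j}|\le Q/2$ and $|\tilde r|\le1$. Moreover, the
tilt turns $\vect u_i$ through the angle $\arctan\norm{\vect h_i}$, so
$|\tilde r-r|\le\norm{\vect h_i}+\norm{\vect h_j}$. Hence
\begin{equation}\label{eq:corr}
 |\tilde r-r-L|\le Q,\qquad(\tilde r-r)^2\le2Q.
\end{equation}

\emph{Expand the probability.}
We claim that
\begin{equation}\label{eq:taylor}
 \Gamma_{\tilde r}(\vect y)-\Gamma_r(\vect y)-(\tilde r-r)\phi_r(\vect y)
 =O\bigl((\tilde r-r)^2e^{-\norm{\vect y}^2/8}\bigr).
\end{equation}
The covariance matrix of $\phi_v$ has eigenvalues at most $2$, so
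$\phi_v(\vect y)\le e^{-\norm{\vect y}^2/4}/\sqrt{1-v^2}$. On the interval
$|v|\le(1+r_*)/2$, the derivative $\partial_v\phi_v(\vect y)$ is
$\phi_v(\vect y)$ times a quadratic in $\vect y$ with bounded coefficients,
and is thus $O(e^{-\norm{\vect y}^2/8})$. If $\tilde r$ lies in this
interval, \eqref{eq:taylor} follows from \eqref{eq:plackett} and Taylor's
theorem. Otherwise $|\tilde r-r|\ge(1-r_*)/2$, while the left side of
\eqref{eq:taylor} is $O(e^{-\norm{\vect y}^2/4})$ by \eqref{eq:plackett} and
the integrability of $1/\sqrt{1-v^2}$.

\emph{Average over the first step.}
By \eqref{eq:corr} and \eqref{eq:taylor}, the right side of \eqref{eq:exact}
equals $\E[\phi_r(\vect y)\,m_CL]+O(\E[Qe^{-\norm{\vect y}^2/8}])$. As
$\vect h_i\perp\vect u_i$ and $\vect h_j\perp\vect u_j$,
\[
 m_CL=|m_C|\sqrt{1-r^2}\,
 \bigl(\ip{\vect h_i}{\vect e_{iC}}+\ip{\vect h_j}{\vect e_{jC}}\bigr).
\]
Now \eqref{eq:bayes} gives the lemma with
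$A_C=|m_C|\sqrt{1-r^2}\,\phi_r(t_i,t_j)$, which is bounded away from zero on
bounded constraints.
\end{proof}

\subsection{Summing the Gains and Using Baseline Slack}

A tilt may hurt the binary constraints outside $\G$. To protect them, we
toss one coin that decides whether to tilt at all.

\begin{lemma}[Using slack]\label{lem:slack}
Let the designated rules have total probability at least $\theta$. Suppose
that each has a tilted rounding with $\E[f_C(\vect x)]\ge a_C+\delta$ for
all $C\in\G$, where $0<\delta\le1$. Fix $\tau>0$, targets
$0\le b_C\le\bar a_C$, and numbers $\nu_C\in[0,1]$ such that $b_C\le\nu_C$
and $\bar a_C\ge b_C+\tau\nu_C$ for all binary $C\notin\G$. Sample a rule
from the baseline. If it is designated, use its tilted rounding with
probability $p=\tau/(2+2\tau)$. In all other cases run the rule unchanged.
Then
\[
 \E[\val(\vect x)]\ge\sum_Cw_Cb_C
     +p\theta\delta\sum_{C\ \mathrm{binary}}w_C\nu_C.
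\]
\end{lemma}

\begin{proof}
A unary or constant constraint is satisfied with probability exactly
$\bar a_C\ge b_C$. A constraint in $\G$ is satisfied with probability at
least $\bar a_C+p\theta\delta$. Any other constraint is satisfied with
probability at least
\[
 (1-p)(b_C+\tau\nu_C)\ge b_C+\tau\nu_C-p(1+\tau)\nu_C=b_C+\tau\nu_C/2,
\]
and $\tau/2\ge p\theta\delta$. Sum with the weights $w_C$.
\end{proof}

\begin{lemma}[Passing to a ratio]\label{lem:ratio}
Let $0<\alpha<1$ and $0<\delta\le1$. If every interior SDP solution can be
rounded in polynomial time to expected value at least
$\alpha s+\delta s_{\rm bin}$, then the expected ratio
$\alpha+(1-\alpha)\delta/4$ is achievable in polynomial time.
\end{lemma}

\begin{proof}
Let $\eta=(1-\alpha)\delta/32$. Solve the SDP to additive error $\eta$, and
mix the Gram matrix with the identity matrix, giving the latter weight
$\eta$. The result is feasible and interior, with
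$s\ge\opt-2\eta\ge(1-8\eta)\opt$. Round it. Separately, give each variable
the label that is best for its unary constraints. This second assignment has
value at least $s-s_{\rm bin}$. The better of the two has expected value at
least the weighted average
\[
 \frac{(\alpha s+\delta s_{\rm bin})+\delta(s-s_{\rm bin})}{1+\delta}
 \ge\Bigl(\alpha+\frac{(1-\alpha)\delta}2\Bigr)s
 \ge\Bigl(\alpha+\frac{(1-\alpha)\delta}4\Bigr)\opt.\qedhere
\]
\end{proof}

\section{The Inverse-Linear Gain from a Linear Tilt}\label{sec:linear}

\begin{lemma}[Linear tilt]\label{lem:linear}
If $\G$ has aligned thresholds and degree at most $d$, some tilted rounding
satisfies every $C\in\G$ with probability at least $a_C+c/d$, where $c>0$
depends only on $t_*,r_*,\tau_0$.
\end{lemma}

\begin{proof}
Let $P_i$ be the orthogonal projection onto the span of the normals
$\vect e_{iC}$ of the constraints of $\G$ at $i$. This span is orthogonal to
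$\vect u_i$ and has dimension at most $d$. Take $\lambda=\mu=1/\sqrt2$ and
\[
 \vect h_i=\varepsilon\sigma_iP_i\vect g.
\]
Then $\E\norm{\vect h_i}^2\le\varepsilon^2d$. At either endpoint $i$ of
$C\in\G$, \eqref{eq:posterior} gives
\[
 \E_C\ip{\vect h_i}{\vect e_{iC}}
 =\varepsilon\sigma_i\,\E_C\ip{\vect g}{\vect e_{iC}}
 =\varepsilon\mu\,\sigma_i\tau_{iC}\ge\varepsilon\tau_0/2.
\]
By Lemma~\ref{lem:main}, the constraint gains at least
$A\tau_0\varepsilon/2-2B\varepsilon^2d$. For $\varepsilon=A\tau_0/(8Bd)$
this equals $A^2\tau_0^2/(32Bd)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aligned}]
Apply Lemma~\ref{lem:linear} to each designated rule. Then use
Lemma~\ref{lem:slack}, with $\nu_C=s_C$ for (a) and $\nu_C=1$ for (b). The
tilts are computed by linear algebra, and $\sigma_i$ is the sign of
$\tau_{iC}$ for any $C\in\G$ at $i$.
\end{proof}

\section{Disjunction Languages}\label{sec:sat}

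\subsection{The Baselines and Their Tight Configurations}

The label $-1$ stands for true. Let $\alpha$ be $\alpha_{\rm LLZ}$,
$\alpha_{\rm H}$ or $\alpha_+$ according to the language. Each baseline
of~\cite{BHZ23} has one Gaussian rule with thresholds
$t_i=\Phi^{-1}((1-\psi(\xi_i))/2)$, and we designate that rule.
\begin{itemize}
\item For Max 2-SAT, $\psi(\xi)=\alpha\xi$ and the rule is always used.
\item For $\mathcal L_{\rm H}$, $\psi(\xi)=\xi$ and the rule is used with
probability $\alpha$. Otherwise all variables are made true, which satisfies
all binary clauses.
\item For $\mathcal L_+$, $\psi(\xi)=\alpha(1+\xi)-1$ and the rule is always
used.
\end{itemize}
The rule gives $\E[x_i]=\psi(\xi_i)$, from which $\ell_C\ge0$ follows for
unit clauses in all three cases. Constant clauses also have $\ell_C\ge0$.

Consider a binary clause with literals $\eta_ix_i$ and $\eta_jx_j$, where
$\eta_i,\eta_j\in\{\pm1\}$. It has $m_C=-\eta_i\eta_j$. We use primes for
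the quantities attached to its literals, so $\xi_i'=\eta_i\xi_i$,
$t_i'=\eta_it_i$, $\rho'=\eta_i\eta_j\rho_{ij}$ and $r'=\eta_i\eta_jr_{ij}$.
In each language either $\psi$ is odd or $\eta_i=\eta_j=1$. For an interior
solution we therefore have
\[
 t_i'=\Phi^{-1}\Bigl(\frac{1-\psi(\xi_i')}2\Bigr),\qquad
 r'=\frac{\rho'-\xi_i'\xi_j'}{\sqrt{(1-\xi_i^2)(1-\xi_j^2)}}.
\]
The Gaussian rule violates the clause with probability
$\Gamma_{r'}(t_i',t_j')$. Thus $\ell_C$ is a function of the
\emph{configuration} $(\xi_i',\xi_j',\rho')$, a point of the polytope
$-1+|\xi_i'+\xi_j'|\le\rho'\le1-|\xi_i'-\xi_j'|$.

\begin{fact}[Brakensiek, Huang and Zwick~\cite{BHZ23}]\label{fact:bhz}
For each of the three baselines, $\ell_C\ge0$ on this polytope. If
$\ell_C=0$, then $\xi_i',\xi_j'$ have the same sign, their absolute values
lie in $[0.14,0.19]$, and $\rho'=-1+|\xi_i'+\xi_j'|$.
\end{fact}

For Max 2-SAT this is proved in Section~3 of the full version
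of~\cite{BHZ23} and restated in~\cite[Section~4]{GHLM26}. For the other two
languages it comes from Proposition~4.1, Lemma~5.2 and the proofs of
Theorems~4.4 and~5.5 of~\cite{BHZ23}, in the form quoted
in~\cite[Section~2.5]{Gho26}. The tight biases have absolute value about
$0.1625$ for Max 2-SAT, $0.1489$ for $\mathcal L_{\rm H}$, and $0.1824$ for
$\mathcal L_+$.

\subsection{Max 2-SAT and the Two Restricted Languages}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:restricted}]
Given an interior SDP solution, let $\G$ consist of the binary clauses with
\begin{equation}\label{eq:select}
 t_i't_j'>0,\qquad 0.05<|t_i'|,|t_j'|<1,\qquad -0.9<r'<0.
\end{equation}

\emph{The set $\G$ is aligned.}
Its clauses are bounded with $t_*=1$ and $r_*=0.9$. At an endpoint $i$ of a
clause in $\G$, take $\sigma_i=-\sgn(t_i)$, which does not depend on the
clause. Then
\[
 \sigma_i\tau_{iC}=\sgn(t_i')\,\frac{t_j'-r't_i'}{\sqrt{1-r_{ij}^2}}
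 \ge|t_j'|>0.05.
\]

\emph{Configurations of zero slack satisfy \eqref{eq:select}.}
If $0.14\le|\xi|\le0.19$, then in all three cases $\psi(\xi)$ has the sign
of $\xi$ and $0.08\le|\psi(\xi)|\le0.23$. By Fact~\ref{fact:bhz}, the
thresholds $t_i',t_j'$ at zero slack thus have a common sign and absolute
values in $[0.1,0.3]$. Also $-0.76\le\rho'-\xi_i'\xi_j'<0$ and the
denominator of $r'$ exceeds $0.96$, so $-0.8<r'<0$.

\emph{The other binary clauses have slack bounded away from zero.}
Let $q_i=(1-\xi_i')/2$ and $q_j=(1-\xi_j')/2$ be the SDP probabilities that
the literals are true, and let $q=\max\{q_i,q_j\}$ and
$\zeta=\max\{|\xi_i|,|\xi_j|\}$. Considering only the likelier literal shows
that $\bar a_C\ge(1-\alpha)/2+\alpha q$ for each baseline. On the other
hand, $s_C\le\min\{1,q_i+q_j\}=q+(1-\zeta)/2$. Hence
$\ell_C\ge(1-\alpha)/4$ when $\zeta\ge(1+\alpha)/2$. The configurations with
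$\zeta\le(1+\alpha)/2$ that violate \eqref{eq:select} form a compact set, on
which $\ell_C$ is continuous and positive. So there is an absolute constant
$\tau>0$ with $\ell_C\ge\tau$ for all binary $C\notin\G$.

Theorem~\ref{thm:aligned}(b), with $b_C=\alpha s_C$ and $\theta=\alpha$, now
gives expected value at least $\alpha s+c\,w_{\rm bin}/d$. Since
$w_{\rm bin}\ge s_{\rm bin}$, Lemma~\ref{lem:ratio} finishes the proof.
\end{proof}

\section{The Inverse-Square Gain from the Nearest Boundary}
\label{sec:square}

Without alignment, the conditional mean in \eqref{eq:posterior} may vanish.
We use the conditional variance instead. For small $\lambda$, the point
$\vect g$ lies close to a hyperplane determined by $C$ under $\Prob_C$. Each
variable therefore tilts along the normal of its nearest such hyperplane.

\begin{lemma}[Nearest-boundary tilt]\label{lem:square}
If $\G$ has regular boundary geometry and degree at most $d$, some tilted
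rounding satisfies every $C\in\G$ with probability at least $a_C+c/d^2$,
where $c>0$ depends only on $t_*,r_*,\gamma$.
\end{lemma}

\begin{proof}
Take $\lambda=\sqrt\gamma/(6d)$. For $C\in\G$ at $i$, put
$D_{iC}=\ip{\vect e_{iC}}{\vect g}-\mu\tau_{iC}$. Let $C_i$ be the
constraint minimizing $|D_{iC}|$, with ties broken in a fixed order, and set
$\vect h_i=\varepsilon\,\vect e_{iC_i}$. Variables that do not occur in $\G$
get $\vect h_i=0$. Fix $C=ij\in\G$.

\emph{The first-order term.}
Call a constraint $C'\in\G$ at $i$ \emph{bad} if
$\beta=\ip{\vect e_{iC'}}{\vect e_{iC}}<1/2$. The component of
$\vect e_{iC'}$ orthogonal to the plane of $C$ then has squared length
$(1-\beta)(1+\beta)\ge\gamma/2$. By \eqref{eq:bayes}, $\Prob_C$ reweights
only the component of $\vect g$ in that plane. Given this component,
$D_{iC}$ is fixed, and $D_{iC'}$ is Gaussian with variance at least
$\gamma/2$, hence with density at most $1/\sqrt{\pi\gamma}$. By
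\eqref{eq:posterior}, $\E_C|D_{iC}|=\lambda\sqrt{2/\pi}$. Therefore
\[
 \Prob_C\bigl[|D_{iC'}|\le|D_{iC}|\bigr]
 \le\frac{2\,\E_C|D_{iC}|}{\sqrt{\pi\gamma}}
 \le\frac\lambda{\sqrt\gamma}=\frac1{6d}.
\]
So $C_i$ is bad with $\Prob_C$-probability at most $1/6$, and
$\E_C\ip{\vect h_i}{\vect e_{iC}}
\ge\varepsilon(\frac56\cdot\frac12-\frac16)=\varepsilon/4$. The same bound
holds at $j$.

\emph{The error term.}
The density of $\vect y$ is at most
$\lambda^2/(2\pi\mu^2\sqrt{1-r_*^2})$, so
$\E[e^{-\norm{\vect y}^2/8}]=O(\lambda^2)$. Both tilts have length
$\varepsilon$. By Lemma~\ref{lem:main}, $C$ gains at least
$\lambda^2(A\varepsilon/2-O(\varepsilon^2))$. For a small enough constant
$\varepsilon$, depending only on $t_*$ and $r_*$, this is
$\Omega(\lambda^2)=\Omega(\gamma/d^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
For (a), apply Lemma~\ref{lem:square} to the set of all binary constraints
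and sum. The unary and constant constraints keep their expected payoffs.

For (b), the algorithm has to find a suitable $\G$. After computing the
interior SDP solution of Lemma~\ref{lem:ratio}, run the baseline repeatedly
to estimate every $\bar a_C$ to within $\tau/4$. With $m$ constraints,
Hoeffding's inequality shows that $O(\tau^{-2}\log(2m/\kappa))$ runs suffice
for failure probability $\kappa$. Let $\G$ consist of the binary constraints
whose estimated slack is below $\tau/2$.

Condition on the estimates being accurate. All members of $\G$ have
$\ell_C<\tau$, so $\G$ has regular boundary geometry on almost every
designated rule. All other binary constraints have $\ell_C\ge\tau/4$. Apply
Lemma~\ref{lem:square}, and then Lemma~\ref{lem:slack} with
$b_C=\alpha s_C$, $\nu_C=1$ and margin $\tau/4$. The expected value is at
least $\alpha s+\Omega(w_{\rm bin}/d^2)$, which Lemma~\ref{lem:ratio} turns
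into a ratio $\alpha+c/d^2\le1$. With $\kappa=c/(2d^2)$, the unconditional
expected ratio is at least $\alpha+c/(2d^2)$.
\end{proof}

\end{document}
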